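\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{times,amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\tn}[1]{|||#1|||}

\begin{document}

\title{\bf On the number of Fourier modes needed to compute the
instability index of a non-selfadjoint fourth order operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many Fourier modes must be kept to count the unstable
eigenvalues of a class of periodic fourth order operators that arise
in thin film flows. Burchard and Chugunova gave a sufficient cutoff of
order $M^{3/4}\tn{U}^{1/2}$, where $M$ measures the coefficients and
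$U$ solves Lyapunov's equation. We lower it to
$M^{11/20}\tn{U}^{1/4}$, and show that neither exponent can be reduced
while the other is kept. The norm of $U$ may be replaced by a quantity
that is computed from the truncated matrix. For analytic coefficients
we give an explicit cutoff that involves only the coefficients and a
tolerance, and that is optimal in the size of the coefficients up to a
logarithm.
\end{abstract}

\section{Introduction}

The number of unstable directions at an equilibrium of a parabolic
equation is the {\em instability index} $\kappa(A)$ of the linearized
operator $A$, that is, the total algebraic multiplicity of its
eigenvalues with positive real part. For periodic problems it is
usually computed from a finite section of the Fourier matrix of $A$.
When $A$ is not self-adjoint, no variational principle relates the two
counts, and one needs to know how large the section must be.

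We study this question for the operators
\begin{equation}\label{eq:A}
A[h]=-h''''-\bigl(a(x)h\bigr)''+\bigl(b(x)h\bigr)'-c(x)h
\end{equation}
on $2\pi$-periodic functions, with smooth real periodic coefficients.
They describe small disturbances of a liquid film on a rotating
horizontal cylinder \cite{BKO}. For a positive integer $N$, let $P_N$
be the orthogonal projection onto the modes $e^{ipx}$ with $|p|<N$,
and let $A_N=P_NAP_N$, acting on the range of $P_N$.

Our starting point is a result of Burchard and Chugunova
\cite[Proposition~7.4]{BC}, which builds on work of Belonosov
\cite{Belonosov}. Suppose that the spectra of $A$ and $-A^*$ do not
meet, and let $U$ solve {\bf Lyapunov's equation}
\begin{equation}\label{eq:Lyap}
A^*U+UA=I\,.
\end{equation}
Their result states that
\begin{equation}\label{eq:goal}
\kappa(A)=\kappa(A_N)
\end{equation}
as soon as
\begin{equation}\label{eq:BC}
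N^2>M\bigl(1+\sqrt{1+M}\bigr)\tn{U}\,.
\end{equation}
Here $\tn{\cdot}$ is a weighted matrix norm, recalled in
Section~\ref{sec:spaces}, and
\begin{equation}\label{eq:M}
M=0.52\,\bigl(\|a\|_{H^1}+\|b\|_{H^1}+\|c-1\|_{H^1}\bigr)\,.
\end{equation}

Related work has gone in two directions. Convergence of the
eigenvalues of Fourier sections (Hill's method) was studied by Curtis
and Deconinck \cite{CD}, and proved with multiplicities for
non-selfadjoint operators by Johnson and Zumbrun \cite{JZ}. Trogdon
\cite{Trogdon} gave another approach to convergence. Rates in the
self-adjoint case can be found there and in the work of Tanaka and
Murashige \cite{TM}. In computer-assisted proofs, the index of a given
operator is certified a posteriori, by a homotopy as in Reinhardt and
Mireles James \cite{RM}, or by Gershgorin discs as in Cadiot
\cite{Cadiot} and Breden, Cadiot and Zurek \cite{BCZ}. We know of no
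earlier improvement of Eq.~(\ref{eq:BC}), and of no matching lower
bound on $N$.

Our main result is Proposition~\ref{prop:main}. It shows that
Eq.~(\ref{eq:goal}) holds whenever
\begin{equation}\label{eq:new}
N\ge C\,(1+M)^{11/20}\,\tn{U}^{1/4}\,,
\end{equation}
where $C$ is an absolute constant. The corresponding exponents in
Eq.~(\ref{eq:BC}) are $3/4$ and $1/2$. In
Proposition~\ref{prop:sharp} we prove that the statement becomes false
if $C$ is replaced by a small absolute constant, for every large bound
on $M$ and all sufficiently large $N$. Thus the exponent $1/4$ is the
best possible, and with it the exponent $11/20$ is the best possible.

The proof does not require Lyapunov's equation to be solvable. Let
$\rho$ be the least constant such that
\begin{equation}\label{eq:rho}
\|f\|_{L^2}\le\rho\,\|(A-i\omega)f\|_{H^{-4}}
\qquad(f\in H^4,\ \omega\in\RR)\,,
\end{equation}
with $\rho=\infty$ if there is none. Define $\rho_N$ in the same way
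for the matrix $A_N$, and set
$$
r=\min\{\rho,\rho_N\}\,.
$$
Then $r\le2\tn{U}$, and we prove Eq.~(\ref{eq:new}) to be sufficient
with $1+r$ in place of $\tn{U}$. We do not track the constant $C$, but
Proposition~\ref{prop:explicit} gives conditions with explicit
constants. One of them follows from Eq.~(\ref{eq:BC}) for all values of
the parameters. Another one,
$$
N^4>(3M)^{3/2}\,(N+3Mr)\,,
$$
has the optimal power of $r$ and can be verified from $A_N$ and $M$
alone.

For analytic coefficients, we can remove every unknown quantity from
the condition on $N$. Given $\beta>0$, put
\begin{equation}\label{eq:Mbeta}
\tilde M_\beta=\sum_{p}e^{\beta|p|}
\bigl(|\hat a(p)|+|\hat b(p)|+|\widehat{(c-1)}(p)|\bigr)\,.
\end{equation}
Let $R=1+\tilde M_\beta$ and $0<\delta\le1$.
Proposition~\ref{prop:apriori} shows, with no hypothesis on the
spectrum, that
\begin{equation}\label{eq:sandwich}
\kappa(A_N-\delta)\le\kappa(A)\le\kappa(A_N+\delta)
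\end{equation}
whenever
\begin{equation}\label{eq:apriori}
N\ge\sqrt R\,\Bigl(\sqrt2+\frac{36}{\beta}\log\frac{8R}{\delta}\Bigr)\,.
\end{equation}
The factor $\sqrt R$ is necessary. This result applies to the rimming
flow operator of \cite{BKO}, for which Eq.~(\ref{eq:Lyap}) has no
solution on $L^2$ because zero is an eigenvalue.

The proofs go as follows. We switch off one off-diagonal block of $A$
continuously and show that no eigenvalue reaches the imaginary axis.
Counting by homotopy is standard, see for example \cite{RM}. At a
crossing, the eigenfunction would need a large high-frequency part,
and we show that this part is small. As in the classical theory of
Galerkin eigenvalue errors \cite{BO}, there is one gain from $A$ and
one from $A^*$, here $N^{-3}$ and $N^{-1}$. The exponent $11/20$ comes
from a bound $\|f\|_{L^\infty}\le C(1+M)^{1/5}\|f\|_{L^2}$ for the
eigenfunction. We obtain it by freezing a coefficient, and saturate it
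with a concentrated example. Both devices are familiar from spectral
cluster estimates for rough metrics \cite{KST}. For
Eq.~(\ref{eq:apriori}) we bound a resolvent by a determinant, following
\cite[Chapter~V]{GK} and \cite{BG}.

\section{Spaces and norms}
\label{sec:spaces}

We use the conventions of \cite{BC}. Thus
$\langle f,g\rangle=\int_0^{2\pi}f\bar g\,dx$ and
$f=\sum_p\hat f(p)e^{ipx}$. The Fourier multiplier $(1+p^4)^{1/4}$ is
denoted by $D$, and $\|f\|_{H^s}=\|D^sf\|$, where a norm without
subscript is that of $L^2$. We define $P_n$ for every real $n>0$, and
put $Q_n=I-P_n$. The letter $C$ stands for absolute constants unless we
say otherwise.

Let $F_{pq}$ be the matrix of an operator $F$ in the orthonormal basis
$e_p=e^{ipx}/\sqrt{2\pi}$. Then $\tn{F}$ is the operator norm on
$\ell^2$ of the matrix
$$
\bigl((2+p^4+q^4)\,|F_{pq}|\bigr)_{p,q}\,,
$$
and $\|F\|_{\mathcal H^4}$ is its Hilbert--Schmidt norm. Hence
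\begin{equation}\label{eq:norms}
\|F\|_{L^2\to H^4}\le\tn{F}\le\|F\|_{\mathcal H^4}\,.
\end{equation}

The domain of $A$ is $H^4$. We write $A=-D^4+B$, so that
$$
B^*v=-av''-bv'-(c-1)v\,.
$$
A sum $\sum_g$ always runs over $g=a,\,b,\,c-1$, and
$M_\infty=\sum_g\|g\|_{L^\infty}$. Clearly
\begin{equation}\label{eq:B}
\|B\|_{L^2\to H^{-2}}=\|B^*\|_{H^2\to L^2}\le M_\infty\le\tilde M_\beta\,.
\end{equation}

\begin{lemma}[Off-diagonal blocks]\label{lem:blocks}
We have $\|g\|_{L^\infty}\le0.78\,\|g\|_{H^1}$, and so
$M_\infty\le\frac32M$. Moreover,
\begin{align}
\textstyle\sum_g\|Q_N(gf)\|&\le3MN^{-1}\|f\|_{H^1}\,,\label{eq:product}\\
\|BQ_N\|_{L^2\to H^{-4}}&\le3MN^{-1}\,,\label{eq:BQ}\\
\|Q_NBP_N\|_{L^2\to H^{-4}}&\le\tfrac23MN^{-2}\,.\label{eq:QBP}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from Schwarz' inequality and
$$
\sum_p(1+p^4)^{-1/2}\le1+\sqrt2+2\Bigl(\frac{\pi^2}{6}-1\Bigr)
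<2\pi\,(0.78)^2\,.
$$
Therefore
$\|Q_N(gf)\|\le N^{-1}\|(gf)'\|\le1.56\,N^{-1}\|g\|_{H^1}\|f\|_{H^1}$,
which gives Eq.~(\ref{eq:product}). The same bound with $f=v'',v',v$
gives $\|Q_NB^*v\|\le3MN^{-1}\|v\|_{H^4}$, which is dual to
Eq.~(\ref{eq:BQ}).

The matrix of $Q_NgP_N$ has at most $|k|$ non-zero entries on the
diagonal $p-q=k$, all equal to $\hat g(k)$. Since $2k^2\le1+k^4$,
$$
\|Q_NgP_N\|^2\le\sum_k|k|\,|\hat g(k)|^2
\le\frac{\|g\|_{H^1}^2}{2\sqrt2\,\pi}\le\bigl(0.34\,\|g\|_{H^1}\bigr)^2\,.
$$
Eq.~(\ref{eq:QBP}) follows, because $|p|^j/(1+p^4)\le N^{-2}$ for
$|p|\ge N$ and $j=0,1,2$.
\end{proof}

In \cite{BC} the factor $0.52$ is meant to be the constant in the
Sobolev inequality, but the series above is evaluated there as $1.68$,
while its sum is about $3.7$. We keep $0.52$ only as a normalization,
so that our conditions can be compared literally with
Eq.~(\ref{eq:BC}). No estimate from \cite{BC} is used below.

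The next lemma is standard perturbation theory \cite{Kato}.

\begin{lemma}[Continuity of the spectrum]\label{lem:continuity}
Let $S_n,S:H^2\to L^2$ be uniformly bounded, with
$\|S_n-S\|_{H^4\to L^2}\to0$. Suppose that $-D^4+S$ has no eigenvalue
on the line $\Re z=\sigma$. Then the same holds for $-D^4+S_n$ when $n$
is large. The Riesz projections for the spectrum to the right of the
line have finite rank, and converge in norm as maps from $L^2$ to $H^4$.
\end{lemma}

\begin{proof}
These operators are relatively compact perturbations of $-D^4$ and have
compact resolvent. A unit eigenvector with $\Re\lambda\ge\sigma$
satisfies $\|f\|_{H^2}^2\le\|S_nf\|-\sigma$. This bounds $\|f\|_{H^2}$,
and hence $|\lambda|$, uniformly in $n$. So we may use one contour,
made of a segment of the line and a large circular arc. On it the
resolvents converge uniformly as maps from $L^2$ to $H^4$, by a Neumann
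series.
\end{proof}

\section{Lyapunov's equation and the resolvent}

We read Eq.~(\ref{eq:Lyap}) as an identity of forms on $H^4$, for a
bounded self-adjoint $U$. For matrices it is classical that its
solution controls the resolvent on the imaginary axis \cite{Godunov}.
We need a weighted version.

\begin{lemma}\label{lem:Lyap}
If $U$ solves Eq.~(\ref{eq:Lyap}), then $\rho\le2\tn{U}$ and
$\tn{U}\ge1$. If a Hermitian matrix $U_N$ satisfies
$A_N^*U_N+U_NA_N\ge I$, then $\rho_N\le2\|D^4U_N\|$.
\end{lemma}

\begin{proof}
We may assume that $\tn{U}<\infty$. Since $\langle f,Uf\rangle$ is real,
$$
\|f\|^2=2\Re\langle(A-i\omega)f,Uf\rangle
\le2\|(A-i\omega)f\|_{H^{-4}}\,\|D^4U\|\,\|f\|\,.
$$
By Eq.~(\ref{eq:norms}) this bounds $\rho$, and the same argument bounds
$\rho_N$. Taking $f=e_p$ gives
$1=-2(1+p^4)U_{pp}+2\Re\langle Be_p,Ue_p\rangle$. The last term tends
to zero as $p\to\infty$ by Eq.~(\ref{eq:BQ}), so $\tn{U}\ge1$.
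\end{proof}

\begin{lemma}\label{lem:finite}
If $A$ has no eigenvalue on $i\RR$, then $\rho<\infty$ and
$\limsup_{N\to\infty}\rho_N<\infty$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $f_n$, real numbers $\omega_n$, and
$h_n\to0$ in $H^{-4}$, such that
$$
f_n=(D^4+i\omega_n)^{-1}(\Pi_nBf_n-h_n)\,,
$$
where $\Pi_n=I$, or $\Pi_n=P_{N_n}$ with $N_n\to\infty$. The
contribution of $h_n$ tends to zero in $L^2$. By Eq.~(\ref{eq:B}), the
other term has norm at most $M_\infty$ in $H^2$, and at most
$M_\infty|\omega_n|^{-1/2}$ in $L^2$. Along a subsequence, therefore,
$\omega_n\to\omega$ and $f_n\to f\ne0$ in $L^2$. The limit solves
$(D^4+i\omega)f=Bf$. It lies in $H^2$, hence in $H^4$, and
$Af=i\omega f$.
\end{proof}

\section{Deformation to a triangular operator}

Call $N$ {\bf admissible} if neither $A$ nor $A_N$ has an eigenvalue on
$i\RR$, and $\kappa(A)=\kappa(A_N)$. For $0\le t\le1$, set
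$$
L_t=A-tP_NBQ_N\,,\qquad L_t'=A-tQ_NBP_N\,.
$$

\begin{lemma}[Deformation]\label{lem:deform}
Let $N^2\ge M_\infty$. If no $L_t$ has an eigenvalue on $i\RR$, then
$N$ is admissible. The same holds with $L_t'$ in place of $L_t$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:continuity}, applied to the adjoints, shows that
$\kappa(L_t)$ does not depend on $t$. The operator $L_1$ is block
triangular, with diagonal blocks $A_N$ and $Q_NAQ_N$. The second block
has compact resolvent. For $f\ne0$ in its domain we have
$\|f\|_{H^2}>N^2\|f\|$, and so
$$
\Re\langle Af,f\rangle\le-\|f\|_{H^2}^2+M_\infty\|f\|\,\|f\|_{H^2}<0\,.
$$
Hence $L_1$ and $A_N$ have the same eigenvalues in the closed right
half plane, with the same multiplicities. The proof for $L_t'$ is
identical.
\end{proof}

A {\bf crossing mode} is a non-zero $f\in H^4$ such that
$L_tf=i\omega f$ for some $t\in[0,1]$ and $\omega\in\RR$.

\begin{lemma}[Lower bound on the tail]\label{lem:lower}
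If $r<\infty$, every crossing mode satisfies
$$
\|f\|\le\bigl(1+r\min\{M_\infty,\,3MN^{-1}\}\bigr)\,\|Q_Nf\|\,.
$$
\end{lemma}

\begin{proof}
The eigenvalue equation and its image under $P_N$ read
\begin{equation}\label{eq:crossing}
(A-i\omega)f=tP_NBQ_Nf\,,\qquad
(A_N-i\omega)P_Nf=-(1-t)P_NBQ_Nf\,.
\end{equation}
Using the first identity if $r=\rho$, and the second if $r=\rho_N$, we
find $\|P_Nf\|\le r\|BQ_Nf\|_{H^{-4}}$. Now apply Eqs.~(\ref{eq:B}) and
(\ref{eq:BQ}).
\end{proof}

\section{Estimates for crossing modes}

We now bound $\|Q_Nf\|$ from above, in terms of the coefficients alone.
The operator $L_t$ is obtained from $A$ by replacing multiplication by
each $g$ with
$$
T_g=g-tP_NgQ_N\,.
$$
Note that $\|T_g\|\le2\|g\|_{L^\infty}$, that $Q_NT_g=Q_Ng$, and that
the $(p,q)$ entry of $T_g$ is at most $|\hat g(p-q)|$ in modulus. Take
Fourier coefficients in $L_tf=i\omega f$. Since
$|1+p^4+i\omega|\ge1+p^4$, and since $1$, $|p|$ and $p^2$ are at most
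$(1+p^4)^{1/2}$, we get
\begin{equation}\label{eq:key}
(1+p^4)^{1/2}\,|\hat f(p)|\le\sum_g\bigl|\widehat{T_gf}(p)\bigr|\,.
\end{equation}

\begin{lemma}[Explicit tail estimates]\label{lem:tail}
Every crossing mode satisfies
$$
\|Q_Nf\|\le(3M)^{3/2}N^{-3}\|f\|\,.
$$
If $R\ge\max\{1,\tilde M_\beta\}$ and $N\ge\sqrt{2R}$, then also
$\|Q_Nf\|\le2e^{-\beta(N-\sqrt{2R})}\|f\|$.
\end{lemma}

\begin{proof}
Eq.~(\ref{eq:key}) gives $\|f\|_{H^2}\le2M_\infty\|f\|\le3M\|f\|$, and
by interpolation $\|f\|_{H^1}\le(3M)^{1/2}\|f\|$. It also gives
$N^2\|Q_Nf\|\le\sum_g\|Q_N(gf)\|$. The first claim now follows from
Eq.~(\ref{eq:product}).

For the second, let $n=\sqrt{2R}$ and
$z(p)=\exp\bigl(\beta(\min\{|p|,N\}-n)_+\bigr)$. This weight is
bounded, equals $1$ for $|p|\le n$, and satisfies
$z(p)\le e^{\beta|p-q|}z(q)$. For $|p|>n$, Eq.~(\ref{eq:key}) yields
$$
n^2z(p)|\hat f(p)|\le
\sum_q\sum_ge^{\beta|p-q|}|\hat g(p-q)|\;z(q)|\hat f(q)|\,.
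$$
By Young's inequality,
$\|z\hat f\|_{\ell^2}\le\|\hat f\|_{\ell^2}+\frac12\|z\hat f\|_{\ell^2}$.
The claim follows, because $z(p)=e^{\beta(N-n)}$ for $|p|\ge N$.
\end{proof}

To reach the optimal power of $M$ we must control $f$ pointwise. Write
$\mu=1+M$. The $H^2$-bound above gives only
$\|f\|_{L^\infty}\le C\mu^{1/4}\|f\|$. The next lemma does better by
using that $a$ is nearly constant on the scale $\mu^{-2/5}$.

\begin{lemma}[Pointwise bound]\label{lem:sup}
If $f\in H^4$, $\omega\in\RR$ and $(A-i\omega)f=h$, then
$$
\|f\|_{L^\infty}\le C\bigl(\mu^{1/5}\|f\|+\mu^{-3/5}\|h\|_{H^{-2}}\bigr)\,.
$$
\end{lemma}

\begin{proof}
All norms are invariant under translation, so it suffices to bound
$f(0)$. Set $a_0=a(0)$, $\xi_0=\sqrt{\max\{a_0,0\}}$ and
$\Lambda=\mu^{2/5}\ge1$. For real $\xi$, let $d(\xi)$ be the distance
from $\xi$ to $\{0,\xi_0,-\xi_0\}$. Define
$$
s(\xi)=\xi^2-a_0+i\omega\xi^{-2}\,,\qquad
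\chi=\min\bigl\{1,(d/\Lambda-1)_+\bigr\}\,,\qquad m=\chi/s\,,
$$
with $m=0$ where $d\le\Lambda$. Where $d>0$ we have
$|s|\ge|\xi^2-\xi_0^2|\ge d\,|\xi|\ge d^2$ and
$|s|\ge|\omega|\xi^{-2}$. Consequently
$$
|s'|\le2|\xi|+2|\omega|\,|\xi|^{-3}\le4|s|/d\,.
$$
So $m$ is Lipschitz, and where $d>\Lambda$ it satisfies
$|m|\le d^{-2}$ and, almost everywhere, $|m'|\le6d^{-3}$. Since $d$ is
$1$-Lipschitz and $\Lambda\ge1$, it follows for integers $p$ that
$$
|m(p)|\le C(\Lambda+d(p))^{-2}\,,\qquad
|m(p+1)-m(p)|\le C(\Lambda+d(p))^{-3}\,.
$$
Summing the squares, we obtain
\begin{equation}\label{eq:m}
\|m\|_{\ell^2}\le C\Lambda^{-3/2}\,,\qquad
\|m(\cdot+1)-m\|_{\ell^2}\le C\Lambda^{-5/2}\,.
\end{equation}

Let $u=(a-a_0)f$. For $p\ne0$, the equation for $f$ reads
$$
p^2s(p)\hat f(p)=p^2\hat u(p)+ip\,\widehat{bf}(p)-\widehat{cf}(p)-\hat h(p)\,.
$$
Hence
$$
f(0)=\sum_p(1-\chi(p))\hat f(p)+\sum_pm(p)\hat u(p)
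+\sum_{|p|>\Lambda}m(p)\,
\frac{ip\,\widehat{bf}(p)-\widehat{cf}(p)-\hat h(p)}{p^2}\,.
$$
The first sum has at most $C\Lambda$ non-zero terms, so it is bounded
by $C\Lambda^{1/2}\|f\|=C\mu^{1/5}\|f\|$. By Eq.~(\ref{eq:m}), the
third is at most
$$
C\Lambda^{-3/2}\bigl(\mu\Lambda^{-1}\|f\|+\|h\|_{H^{-2}}\bigr)
=C\bigl(\|f\|+\mu^{-3/5}\|h\|_{H^{-2}}\bigr)\,.
$$
The second equals $\frac1{2\pi}\int_{-\pi}^\pi\Gamma(y)u(y)\,dy$, where
$\Gamma(y)=\sum_pm(p)e^{-ipy}$. For $|y|\le\pi$,
$$
|a(y)-a_0|^2\le|y|\,\|a'\|^2\le C\mu^2|1-e^{iy}|\,.
$$
By Schwarz' inequality, Parseval's identity and Eq.~(\ref{eq:m}),
$$
\|(a-a_0)\Gamma\|^2\le C\mu^2\,\|\Gamma\|\,\|(1-e^{iy})\Gamma\|
\le C\mu^2\Lambda^{-4}=C\mu^{2/5}\,.
$$
Thus the second sum is at most $C\mu^{1/5}\|f\|$ as well.
\end{proof}

\begin{lemma}[Sharp tail estimate]\label{lem:sharptail}
There is an absolute constant $C_1\ge1$ such that for
$N\ge C_1\mu^{11/20}$ every crossing mode satisfies
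$$
\|Q_Nf\|\le C\mu^{6/5}N^{-3}\|f\|\,.
$$
\end{lemma}

\begin{proof}
Put $\tau(n)=\|Q_nf\|$ for real $n\in(0,N]$. The product of $P_{n/2}g$
and $P_{n/2}f$ is annihilated by $Q_n$. Therefore
$$
\|Q_nT_gf\|\le\|P_{n/2}g\|_{L^\infty}\,\tau(n/2)
+\|Q_{n/2}g\|\,\|f\|_{L^\infty}+\|g\|_{L^\infty}\,\tau(N)\,.
$$
Here $\tau(N)\le\tau(n/2)$ and $\|Q_{n/2}g\|\le2n^{-1}\|g\|_{H^1}$.
With Eq.~(\ref{eq:key}) and Lemma~\ref{lem:blocks} we obtain
$$
\tau(n)\le3Mn^{-2}\,\tau(n/2)+4Mn^{-3}\|f\|_{L^\infty}\,.
$$
Apply this seven times, for $n=N,N/2,\dots,N/64$. By assumption
$MN^{-2}\le N^{-2/11}\le1$, and so $(MN^{-2})^6\le N^{-1}$. It follows
that
\begin{equation}\label{eq:tail-sup}
\tau(N)\le C(MN^{-2})^7\|f\|+CMN^{-3}\|f\|_{L^\infty}
\le C\mu N^{-3}\|f\|_{L^\infty}\,.
\end{equation}
By Eq.~(\ref{eq:crossing}), Lemma~\ref{lem:sup} applies with
$h=tP_NBQ_Nf$, and $\|h\|_{H^{-2}}\le M_\infty\tau(N)$. Inserting its
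conclusion into Eq.~(\ref{eq:tail-sup}) gives
$$
\tau(N)\le C\mu^{6/5}N^{-3}\|f\|+C\mu^{7/5}N^{-3}\tau(N)\,.
$$
Since $\mu^{7/5}N^{-3}\le C_1^{-3}$, the last term can be absorbed on
the left if $C_1$ is large.
\end{proof}

\section{Choice of the cutoff}

We compare the upper and lower bounds on the tail, first with explicit
constants.

\begin{proposition}[Explicit conditions]\label{prop:explicit}
Let $A$ be as in Eq.~(\ref{eq:A}). Each of the following conditions
implies that $N$ is admissible:
\begin{itemize}
\item[\rm(a)] $N^2\ge\frac32M$ and $N^2>\frac23M\rho$;
\item[\rm(b)] $N^4>(3M)^{3/2}(N+3Mr)$;
\item[\rm(c)] $N>\sqrt{2R}+\beta^{-1}\log(2+2Rr)$ for some $\beta>0$ and
$R\ge\max\{1,\tilde M_\beta\}$.
\end{itemize}
\end{proposition}

\begin{proof}
In each case $N^2\ge M_\infty$, so Lemma~\ref{lem:deform} is available.
If $L_t'f=i\omega f$, then Eq.~(\ref{eq:QBP}) gives
$\|f\|\le\frac23M\rho N^{-2}\|f\|$, and (a) forces $f=0$. Under (b) or
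(c), Lemmas~\ref{lem:lower} and \ref{lem:tail} show that there is no
crossing mode.
\end{proof}

Eq.~(\ref{eq:BC}) implies $N^2>2M\tn{U}\ge\max\{2M,M\rho\}$, by
Lemma~\ref{lem:Lyap}. So part (a) already contains the result of
\cite{BC}. We come to the main result.

\begin{proposition}[Optimal cutoff]\label{prop:main}
There is an absolute constant $C_0$ with the following property. Let
$A$ be as in Eq.~(\ref{eq:A}), and suppose that
\begin{equation}\label{eq:main}
N\ge C_0\,(1+M)^{11/20}\,(1+r)^{1/4}\,,\qquad r=\min\{\rho,\rho_N\}\,.
\end{equation}
Then neither $A$ nor $A_N$ has an eigenvalue on $i\RR$, and
$\kappa(A)=\kappa(A_N)$. In particular, this is so if $U$ solves
Eq.~(\ref{eq:Lyap}) and $N\ge2C_0(1+M)^{11/20}\tn{U}^{1/4}$.
\end{proposition}

\begin{proof}
Take $C_0\ge\max\{2,C_1\}$, so that $N^2\ge M_\infty$. If there were a
crossing mode, Lemmas~\ref{lem:lower} and \ref{lem:sharptail} would give
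$$
1\le C\mu^{6/5}N^{-3}+C\mu^{11/5}\,r\,N^{-4}\le C\,(C_0^{-3}+C_0^{-4})\,.
$$
This is false for large $C_0$, and Lemma~\ref{lem:deform} shows that
$N$ is admissible. For the last claim, note that $1+r\le3\tn{U}$ by
Lemma~\ref{lem:Lyap}.
\end{proof}

\section{Sharpness of the exponents}

We construct unstable operators whose sections are stable. We begin
with a neutrally stable operator whose null vector has a tall peak.
Near the peak we then add to $a$ an oscillation that is too fast to
appear in $A_N$.

Fix $\ell\in(0,1]$, and set
$$
\nu=\ell^{-5/2}\,,\qquad
\phi(x)=1+\frac{\ell^{3/2}}{\ell^2+\sin^2(x/2)}\,,\qquad
\psi(x)=2+\cos x\,.
$$
Let $S_\phi h=-h''+(\phi''/\phi)h$, define $S_\psi$ likewise, and put
$E=-S_\psi S_\phi$. Then $E\phi=0$ and $E^*\psi=0$. We have
\begin{equation}\label{eq:phi}
\phi(0)=1+\nu^{1/5}\,,\qquad\|\phi\|\le C\,,\qquad
1\le\langle\phi,\psi\rangle\le C\,.
\end{equation}

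\begin{lemma}[The unperturbed operator]\label{lem:E}
The operator $E$ has the form of Eq.~(\ref{eq:A}), with $M\le C\nu$.
Zero is an algebraically simple eigenvalue, and all other eigenvalues
are real and negative.
\end{lemma}

\begin{proof}
With $u=\phi''/\phi$ and $v=\psi''/\psi$, the coefficients are
$a=-u-v$, $b=-2v'$ and $c=uv-v''$. For $|x|\le\pi$, the function
$\ell^2+\sin^2(x/2)$ is comparable to $(\ell+|x|)^2$, and its $j$-th
derivative is at most $C(\ell+|x|)^{2-j}$ for $j=1,2,3$. Hence
$|\phi^{(j)}|\le C(\ell+|x|)^{-j}\phi$. This gives
$|u|+|u'|\le C(\ell+|x|)^{-3}$, so that $\|u\|_{H^1}\le C\nu$ and
$M\le C\nu$.

Since $\langle S_\phi f,f\rangle=\int\phi^2|(f/\phi)'|^2\,dx$, the
operator $S_\phi$ is nonnegative, with kernel spanned by $\phi$. The
same holds for $S_\psi$ and $\psi$. Suppose that $Ef=\lambda f$, where
$f$ is not a multiple of $\phi$. Then $S_\phi f$ is non-zero and
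orthogonal to $\phi$, so it is not a multiple of $\psi$. Therefore
$$
\lambda\,\langle f,S_\phi f\rangle=-\langle S_\psi S_\phi f,S_\phi f\rangle<0\,,
$$
and $\lambda<0$. Finally, the range of $E$ is orthogonal to $\psi$, so
it does not contain $\phi$. Thus zero is algebraically simple.
\end{proof}

Choose $\eta>0$ so that the non-zero eigenvalues of $E$ are less than
$-2\eta$. Let $\theta$ be a Dirichlet kernel, normalized by
$\|\theta\|=1$, so that $\theta^2$ is a Fej\'er kernel. Since
$\psi''(0)=-1$, Eq.~(\ref{eq:phi}) allows us to fix its degree so large
that
\begin{equation}\label{eq:gamma}
\gamma:=-\frac{\nu^2}{2\langle\phi,\psi\rangle}
\int_0^{2\pi}\theta^2\phi\,\psi''\,dx\ \ge\ C^{-1}\nu^{11/5}\,.
\end{equation}
With $k=3N$, define
\begin{equation}\label{eq:example}
w=\nu k^{-1}\theta\cos kx\,,\qquad Wh=-(wh)''\,,\qquad
A=E+W-\tfrac12\gamma k^{-4}\,.
\end{equation}
In the rest of this section, $O(\cdot)$ and $o(\cdot)$ refer to
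$N\to\infty$ with $\ell$ fixed, while $C$ remains absolute. Since
$\|w\|_{H^1}\le\nu+o(1)$, there is an absolute constant $C_2$ such that
$A$ has $M\le C_2\nu$ for large $N$.

\begin{lemma}[A hidden instability]\label{lem:hidden}
For large $N$, the operator $A$ of Eq.~(\ref{eq:example}) has a simple
real eigenvalue $\lambda=(\frac12\gamma+o(1))k^{-4}$, and the rest of
its spectrum lies in $\Re z<-2\eta$. Its eigenfunction $\phi_N$ can be
chosen to converge to $\phi$ in $L^2$. On the other hand,
$\kappa(A_N)=0$.
\end{lemma}

\begin{proof}
We have $\|W^*\|_{H^2\to L^2}=O(k^{-1})$. By
Lemma~\ref{lem:continuity}, $E+W$ has exactly one eigenvalue
$\lambda'$ in $\Re z\ge-2\eta$. It is simple, and hence real. Applying
the Riesz projections of $E+W$ and its adjoint to $\phi$ and $\psi$, we
obtain an eigenfunction $\phi_N\to\phi$ in $L^2$, and an adjoint
eigenfunction $\psi_N\to\psi$ in $H^4$.

To locate $\lambda'$ we use the test function $f=\phi+k^{-2}w\phi$,
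whose second term is a corrector of the kind used in homogenization.
We have
$$
(E+W)f=Z-k^{-2}(w^2\phi)''\,,\qquad Z=k^{-2}E(w\phi)-(w\phi)''\,.
$$
The leading terms of the two summands of $Z$ are
$\mp\nu k\,\theta\phi\cos kx$, and they cancel. Thus
$Z=Z_+e^{ikx}+Z_-e^{-ikx}$, where $Z_\pm$ and each of their derivatives
are bounded uniformly in $k$. Integration by parts gives
$\|Z\|_{H^{-j}}=O(k^{-j})$ for $j=4,5$, and so
$$
\langle Z,\psi_N\rangle=\langle Z,\psi\rangle+\langle Z,\psi_N-\psi\rangle
=o(k^{-4})\,.
$$
Since $\cos^2kx$ converges weakly to $\frac12$, we conclude that
$$
\lambda'\langle f,\psi_N\rangle
=-k^{-2}\langle w^2\phi,\psi_N''\rangle+o(k^{-4})
=\bigl(\gamma\langle\phi,\psi\rangle+o(1)\bigr)k^{-4}\,.
$$
Hence $\lambda'=(\gamma+o(1))k^{-4}$, which proves the claims about $A$.

For large $N$, all frequencies of $w$ exceed $2N$ in modulus, so
$P_NWP_N=0$ and $A_N=P_NEP_N-\frac12\gamma k^{-4}$. Write
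$E=-D^4+B_E$. Every eigenvalue of the matrix $P_NEP_N$ is an eigenvalue
of $\tilde E=-D^4+P_NB_EP_N$. By Eqs.~(\ref{eq:B}) and (\ref{eq:BQ}),
$\|\tilde E^*-E^*\|_{H^4\to L^2}\to0$. By Lemma~\ref{lem:continuity},
$\tilde E$ has a single eigenvalue $\tilde\lambda$ in $\Re z\ge-2\eta$,
with an adjoint eigenfunction $\tilde\psi_N\to\psi$. Since $\phi$ and
the coefficients of $E$ are fixed smooth functions,
$$
\tilde\lambda\,\langle\phi,\tilde\psi_N\rangle
=\bigl\langle(P_NB_EP_N-B_E)\phi,\tilde\psi_N\bigr\rangle=O(N^{-5})\,.
$$
So $\Re\tilde\lambda<\frac12\gamma k^{-4}$ for large $N$, and
$\kappa(A_N)=0$.
\end{proof}

\begin{lemma}[Size of $U$]\label{lem:sizeU}
Let $A$ be given by Eq.~(\ref{eq:example}), with $N$ large. Then the
spectra of $A$ and $-A^*$ are disjoint, Eq.~(\ref{eq:Lyap}) has a
unique bounded solution, and $\tn{U}\le CN^4\nu^{-11/5}$.
\end{lemma}

\begin{proof}
Disjointness follows from Lemma~\ref{lem:hidden}, since
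$0<\lambda<\eta$ for large $N$. Let $\mathcal L^2$ be the space of
Hilbert--Schmidt operators, and consider
$$
\mathcal A:\mathcal H^4\to\mathcal L^2\,,\qquad
\mathcal AK=A^*K+KA=-(D^4K+KD^4)+(B^*K+KB)\,.
$$
The first summand is an isometry onto $\mathcal L^2$. The second has
norm at most $M_\infty(\|D^2K\|_{\mathcal L^2}+\|KD^2\|_{\mathcal L^2})$,
and is therefore compact. So $\mathcal A$ is Fredholm of index zero. The
same holds for the map $\mathcal E$ formed from $E$, and the same bound
shows that $\|\mathcal A-\mathcal E\|=o(1)$.

Suppose that $K$ is bounded and $A^*K+KA=0$. Then
$\langle Ke^{tA}f,e^{tA}g\rangle$ is constant in $t$. Let $\Pi$ be the
Riesz projection for $\lambda$. The semigroup $e^{tA}$ is analytic, so
on the kernel of $\Pi$ it decays at least like $e^{-\eta t}$
\cite[Theorem~1.5.3]{Henry}. On the range of $\Pi$ it equals
$e^{\lambda t}$. Letting $t\to\infty$ gives first $K=\Pi^*K\Pi$, and
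then $K=0$ because $\lambda\ne0$. This proves uniqueness, and shows that
$\mathcal A$ is invertible. For $E$, the first step of this argument
shows that the kernel of $\mathcal E$ is spanned by
$\Psi=\langle\,\cdot\,,\psi\rangle\psi$.

The solution of Eq.~(\ref{eq:Lyap}) is $U=-\frac12D^{-4}+K$, where
$$
\mathcal AK=\tfrac12\bigl(B^*D^{-4}+D^{-4}B\bigr)\,.
$$
It is self-adjoint by uniqueness. The right hand side is $O(1)$ in
$\mathcal L^2$, because $D^{-2}\in\mathcal L^2$. Write
$K=\alpha\Psi+K'$, with $K'$ orthogonal to $\Psi$ in $\mathcal H^4$.
Since $\mathcal E$ is bounded below on the complement of its kernel,
$$
\|K'\|_{\mathcal H^4}=O\bigl(\|\mathcal EK\|_{\mathcal L^2}\bigr)
=O(1)+o(1)\,\|K\|_{\mathcal H^4}\,,
$$
and hence $\|K'\|_{\mathcal H^4}=O(1)+o(1)|\alpha|$. Testing
Eq.~(\ref{eq:Lyap}) on $\phi_N$ gives
$$
\frac{\|\phi_N\|^2}{2\lambda}=\langle U\phi_N,\phi_N\rangle
=\alpha\bigl(\langle\phi,\psi\rangle^2+o(1)\bigr)+O(1)\,.
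$$
By Eq.~(\ref{eq:phi}), $|\alpha|\le Ck^4/\gamma$ for large $N$. As
$\Psi$ does not depend on $\ell$, we get
$\tn{U}\le1+\|K\|_{\mathcal H^4}\le Ck^4/\gamma$ for large $N$. Now use
Eq.~(\ref{eq:gamma}).
\end{proof}

\begin{proposition}[Sharpness]\label{prop:sharp}
There are absolute constants $C_2,C_3$ with the following property. For
every $M_*\ge C_2$ and every sufficiently large $N$, there is an
operator $A$ as in Eq.~(\ref{eq:A}) such that the spectra of $A$ and
$-A^*$ are disjoint, and
$$
M\le M_*\,,\qquad M_*^{11/20}\,\tn{U}^{1/4}\le C_3N\,,\qquad
\kappa(A)=1\,,\qquad\kappa(A_N)=0\,.
$$
Consequently, if a condition $N\ge C(1+M)^{s_1}\tn{U}^{s_2}$ with
$s_1,s_2\ge0$ guarantees Eq.~(\ref{eq:goal}), then $s_2\ge1/4$. If
$s_2=1/4$, then $s_1\ge11/20$.
\end{proposition}

\begin{proof}
Apply Lemmas~\ref{lem:hidden} and \ref{lem:sizeU} with $\nu=M_*/C_2$.
These operators violate every sufficient condition. So for all large
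$N$,
$$
N<C(1+M_*)^{s_1}\bigl(C_3NM_*^{-11/20}\bigr)^{4s_2}\,.
$$
Letting $N\to\infty$ gives $s_2\ge1/4$. If $s_2=1/4$, cancel $N$ and let
$M_*\to\infty$.
\end{proof}

\section{A cutoff that depends only on the coefficients}

Condition (c) of Proposition~\ref{prop:explicit} involves only the
logarithm of $\rho_N$, so a crude bound on $\rho_N$ is enough. What
matters is that the exponent in the next lemma is of order $\sqrt R$,
whatever the size of the matrix.

\begin{lemma}[Resolvent of the section]\label{lem:det}
Let $R\ge\max\{1,M_\infty\}$ and $0<\eps\le1$. If all eigenvalues of
$A_N$ satisfy $|\Re\lambda|\ge\eps$, then
$$
\rho_N\le2\,(4R^2/\eps)^{14\sqrt R}\,.
$$
If $R\ge1+M_\infty$, then, with no assumption on its spectrum, $A_N$
has at most $16\sqrt R$ eigenvalues with $|\Re\lambda|\le1$.
\end{lemma}

\begin{proof}
We work on the range of $P_N$. Let $J=(D^4+R^2)^{1/2}$. By
Eq.~(\ref{eq:B}),
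$$
\Re\langle(R^2+i\omega-A_N)f,f\rangle
\ge\|Jf\|^2-R\|f\|\,\|f\|_{H^2}\ge\tfrac12\|Jf\|^2\,.
$$
So $G=(R^2+i\omega-A_N)^{-1}$ exists, and $\|JGJ\|\le2$. The trace norm
of $X=R^2G$ therefore satisfies
$$
\|X\|_1\le2R^2\sum_p\frac1{R^2+p^4}\le2+\sqrt2\,\pi\sqrt R\le7\sqrt R\,.
$$
If $f=Gh$, then $(D^4+R^2+i\omega)f=h+P_NBf$, and hence
$$
\|f\|\le\|h\|_{H^{-4}}+\frac1{2R}\|Bf\|_{H^{-2}}
\le\|h\|_{H^{-4}}+\tfrac12\|f\|\,.
$$
Thus $\|G\|_{H^{-4}\to L^2}\le2$. Since
$(i\omega-A_N)^{-1}=(I-X)^{-1}G$, it remains to bound $(I-X)^{-1}$.

The eigenvalues of $X$ are $x_j=R^2/(R^2+i\omega-\lambda_j)$, where
$\lambda_j$ are those of $A_N$. They satisfy
$|1-x_j|=|x_j|\,|i\omega-\lambda_j|/R^2$. Put
$\vartheta=\eps/(2R^2)\le\frac12$. If $|x_j|\ge\frac12$, then
$|1-x_j|\ge\vartheta\ge\vartheta^{2|x_j|}$. If $|x_j|\le\frac12$, then
$|1-x_j|\ge4^{-|x_j|}\ge\vartheta^{2|x_j|}$. Weyl's inequality
$\sum|x_j|\le\|X\|_1$ now gives
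$|\det(I-X)|\ge\vartheta^{2\|X\|_1}$. The singular values of $I-X$ have
product $|\det(I-X)|$ and satisfy $s_j(I-X)\le1+s_j(X)$. Therefore
$$
\|(I-X)^{-1}\|\le\frac{e^{\|X\|_1}}{|\det(I-X)|}
\le(e\,\vartheta^{-2})^{7\sqrt R}\le(4R^2/\eps)^{14\sqrt R}\,.
$$

For the second claim, let $f$ be a unit eigenvector with
$|\Re\lambda|\le1$, and let $y=\|f\|_{H^2}\ge1$. Then
$y^2\le(R-1)y+1$, so $y\le R$ and $|\Im\lambda|\le R^2$. For
$\omega=0$, the corresponding eigenvalue of $X$ has modulus at least
$1/\sqrt5$. There are at most $\sqrt5\,\|X\|_1\le16\sqrt R$ of these.
\end{proof}

\begin{proposition}[Analytic coefficients]\label{prop:apriori}
Let $A$ be as in Eq.~(\ref{eq:A}), with $R=1+\tilde M_\beta<\infty$ for
some $\beta>0$. Let $0<\delta\le1$, and let $N$ satisfy
Eq.~(\ref{eq:apriori}). Then
$$
\kappa(A_N-\delta)\le\kappa(A)\le\kappa(A_N+\delta)\,,\qquad
\kappa(A-\delta)\le\kappa(A_N)\le\kappa(A+\delta)\,.
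$$
In particular, $\kappa(A)=\kappa(A_N)$ if one of $A$, $A_N$ has no
eigenvalue in the strip $|\Re z|\le\delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:det}, the real parts of the eigenvalues of $A_N$ cut
$[0,\delta]$ into at most $17\sqrt R$ intervals. The midpoint
$\sigma_+$ of the longest one has distance at least
$\eps=\delta/(34\sqrt R)$ from all these real parts. The operator
$A-\sigma_+$ is again of the form of Eq.~(\ref{eq:A}), and its
constants satisfy $M_\infty\le\tilde M_\beta\le R$. For this operator,
Lemma~\ref{lem:det} gives
$$
r\le2\,(136R^{5/2}/\delta)^{14\sqrt R}\le2\,(8R/\delta)^{35\sqrt R}\,,
$$
so that $2+2Rr<(8R/\delta)^{36\sqrt R}$.
Proposition~\ref{prop:explicit}(c) yields
$\kappa(A-\sigma_+)=\kappa(A_N-\sigma_+)$. In the same way we find
$\sigma_-\in(-\delta,0)$ with
$\kappa(A-\sigma_-)=\kappa(A_N-\sigma_-)$. All four inequalities
follow, since $\kappa(A-\sigma)$ and $\kappa(A_N-\sigma)$ are
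non-increasing in $\sigma$.
\end{proof}

To see that the factor $\sqrt R$ is needed, take $a=n^2$, $b=0$, $c=1$
with an integer $n\ge2$. Then $R=1+n^2$, the eigenvalues are
$p^2(n^2-p^2)-1$, and $\kappa(A)=2n-2$. Since $A_N$ has size $2N-1$,
Eq.~(\ref{eq:sandwich}) forces $N\ge n=\sqrt{R-1}$.

\section{The rimming flow example}

The model of Benilov, Kopteva and O'Brien \cite{BKO}, which is the
example in \cite{BC}, leads to the operator
$$
h\mapsto-\bigl\{(1-\alpha_1\cos x)h+\alpha_2\sin x\,h'
+\alpha_3(h'+h''')\bigr\}'\,,
$$
where $\alpha_1,\alpha_2\ge0$ and $\alpha_3>0$. Division by $\alpha_3$
preserves the index, and gives an operator $A$ as in Eq.~(\ref{eq:A}),
with
$$
a=1+\frac{\alpha_2}{\alpha_3}\sin x\,,\qquad
b=\frac{(\alpha_1+\alpha_2)\cos x-1}{\alpha_3}\,,\qquad c=0\,.
$$
Proposition~\ref{prop:apriori} applies with $\beta=1$ and
$$
R=3+\frac{1+e\,(\alpha_1+2\alpha_2)}{\alpha_3}\,.
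$$
For fixed $\alpha_1,\alpha_2$ and small surface tension $\alpha_3$,
Eq.~(\ref{eq:sandwich}) therefore holds with $N$ of order
$\alpha_3^{-1/2}\log\bigl(1/(\alpha_3\delta)\bigr)$.

Conservation of mass makes zero an eigenvalue of $A$ and of $A_N$. To
obtain the exact index, we remove it. Whenever $c$ is constant, the
functions of mean zero form an invariant subspace for $D$, $B$, $P_N$
and $Q_N$. The Riesz projections behind Lemma~\ref{lem:deform} restrict
to this subspace, and the other estimates are unchanged there. Hence
Lemma~\ref{lem:finite}, the matrix part of Lemma~\ref{lem:Lyap}, and
Propositions~\ref{prop:explicit}, \ref{prop:main} and
\ref{prop:apriori} hold for the restrictions, with $\rho$ and $\rho_N$
defined by test functions of mean zero. If $c=0$, the ranges of $A$ and
$A_N$ lie in the subspace, so restriction does not change their
indices.

This gives two rigorous tests, each of which shows that
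$\kappa(A)=\kappa(A_N)$. In both, the row and column $p=0$ are deleted
from $A_N$.

\begin{itemize}
\item Bound $\rho_N$, for instance by $2\|D^4U_N\|$ for any Hermitian
solution of $A_N^*U_N+U_NA_N\ge I$. Then check that
$N>\sqrt{2R}+\log(2+2R\rho_N)$. By Lemma~\ref{lem:finite}, this
inequality holds for all large $N$ unless the restriction of $A$ has an
eigenvalue on $i\RR$.

\item Choose $\delta$, take $N$ from Eq.~(\ref{eq:apriori}), and check
that $A_N$ has no eigenvalue with $|\Re\lambda|\le\delta$.
\end{itemize}

Two questions remain. The examples of Proposition~\ref{prop:sharp} have
$\tn{U}$ large in terms of $M$. When $\tn{U}$ is much smaller than
$M^{1/5}$, condition (a) of Proposition~\ref{prop:explicit} is better
than Eq.~(\ref{eq:new}), and we have not determined the best cutoff for
small and intermediate values of $\tn{U}$. We also do not know whether
the factor $\log R$ in Eq.~(\ref{eq:apriori}) can be removed.

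\end{document}
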